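\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\PT}{\mathcal{PT}}

\begin{document}

\begin{center}
{\Large\textsf{\textbf{Root systems, spectral determinants,\\[4pt] and the Bender--Boettcher--Meisinger conjecture}}}

\vspace{12pt}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We study the $\PT$-symmetric oscillators $p^2+x^{2K}(\ii x)^{\varepsilon}$. Bender, Boettcher and Meisinger conjectured that their spectrum is positive for all integers $K\geq1$ and all real $\varepsilon\geq 0$. This was known for $K\leq 2$ and for integer $\varepsilon$, and we prove it in general. At high energy, the Weyl--Titchmarsh function of the half-line problem obeys a non-local Riemann--Hilbert problem, to which a construction of Borot and Eynard attaches a root system. The boundary conditions of the oscillator define a vector in the ambient space, and the nature of the spectrum depends on whether this vector is a root. We obtain the list of all real $(K,\varepsilon)$ with $2K+\varepsilon>2$ for which the spectrum is real, and we locate the large eigenvalues in the other cases. The positivity theorem extends to two families of inhomogeneous potentials.
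\end{abstract}

\noindent\textbf{AMS Classification:} 30D15, 34L40, 34M40, 81Q12.

\section{Introduction}

In this article $K$ and $\varepsilon$ are real numbers, and the degree $m=2K+\varepsilon$ is always larger than $2$.

\subsection{Scope}

We consider the operator
\begin{equation}\label{H}
H=-\frac{\dd^2}{\dd x^2}+(x^2)^{K}(\ii x)^{\varepsilon}.
\end{equation}
Its potential equals $|x|^m e^{\pm\ii\pi\varepsilon/2}$ on the half-lines $\pm x>0$. We rotate these half-lines, continuing the potential analytically, to the rays
\begin{equation}\label{rays}
\mathcal{C}_{\pm}=\{\pm te^{\mp\ii\theta},\ t>0\},\qquad \theta=\frac{\pi\varepsilon}{2(m+2)}.
\end{equation}
A number $E$ is an \emph{eigenvalue} if $H\psi=E\psi$ has a non-zero solution on $\mathcal{C}=\mathcal{C}_-\cup\{0\}\cup\mathcal{C}_+$ which tends to $0$ at both ends, with $\psi$ and $\dd\psi/\dd x$ continuous at the origin. If $|\varepsilon|<2$, this is equivalent to the problem on the real line. If $K$ is an integer, it means that $\psi$ is holomorphic on the Riemann surface of $\ln x$ and decays in the directions $\arg x=-\frac{\pi}{2}\pm\frac{(K+1)\pi}{m+2}$.

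The case $K=1$ is the model of Bender and Boettcher \cite{BB}. Bender, Boettcher and Meisinger \cite{BBM} introduced the problem for all integers $K\geq 1$ and $\varepsilon>-K$. On the basis of numerical computations, they conjectured that each of these families has a phase transition at $\varepsilon=0$, and that the spectrum is real and positive for all $\varepsilon\geq0$. For non-integer $\varepsilon$, the latter statement has been proved only for $K=1$ \cite{DDT1} and $K=2$ \cite{Er}.

Our setting has a parallel in the work of Borot and Eynard on a Chern--Simons matrix model \cite{BE}. They deal with a Stieltjes transform whose two boundary values on a cut are linearly related to its values at rotated points. They let the group algebra of the rotations act on this function, and observe that crossing a cut changes the vector of coefficients by a reflection. The resulting root system tells which combinations can be computed. A similar structure appears for another Stieltjes transform, the Weyl--Titchmarsh function $\phi$ of $-\dd^2/\dd t^2+t^m$ on the half-line. Here the rotation has infinite order in general, and the cut is replaced by a line of poles. The eigenvalue equation for $H$ takes the form $v\cdot\phi=0$ for a vector $v$ of the group algebra. If $v$ is a root, simple reflections connect it to the orbit on which $v\cdot\phi$ has no zeros, and we can propagate information along this path. If it is not a root, the asymptotic expansion of $\phi$ detects it and forces the eigenvalues off the real axis.

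\subsection{Outline and main results: homogeneous potentials}

Section~\ref{S2} defines the spectral determinant. Eigenvalues are always counted with their multiplicity as zeros of this function. Section~\ref{S3} constructs the root system, and Section~\ref{S4} deduces the location of the spectrum. Three computations are left to Appendix~\ref{App}. Our first result settles the conjecture.

\begin{theorem}\label{T1}
Let $K\geq1$ be an integer and let $\varepsilon\geq0$ be real. The eigenvalues of $H$ are simple and form an infinite sequence $0<E_0<E_1<\cdots$. If $\psi_n$ is an eigenfunction for $E_n$, its $\PT$-norm $\int_{\mathcal{C}}\psi_n(x)\overline{\psi_n(-\bar x)}\,\dd x$, with $\mathcal{C}$ oriented from left to right, is non-zero and has sign $(-1)^n$.
\end{theorem}

The statement on eigenvalues is one case of a complete classification. We set
\begin{equation}
\alpha=\frac{2\pi}{m+2},\qquad \rho=\frac12+\frac1m,\qquad c_m=\frac1\pi\int_0^1\sqrt{1-t^m}\,\dd t,
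\end{equation}
and we introduce the \emph{reduced height}
\begin{equation}
\boxed{h_*=\mathrm{dist}\big(K+1,\,(m+2)\mathbb{Z}\big)\in\big[0,\tfrac{m+2}{2}\big].}
\end{equation}

\begin{theorem}\label{T2}
Let $K$ and $\varepsilon$ be real, and let $N(r)$ be the number of eigenvalues of modulus at most $r$.
\begin{itemize}
\item[$(i)$] If $h_*=0$, every complex number is an eigenvalue. If $h_*=1$, there are no eigenvalues.
\item[$(ii)$] If $h_*$ is an integer $\geq2$, or if $h_*=\frac{m+2}{2}$, all eigenvalues are positive and simple, and $N(r)\sim 2c_m\sin\big(\frac{\pi(h_*-1)}{m}\big)\,r^{\rho}$.
\item[$(iii)$] In all other cases $N(r)\sim 2c_mr^{\rho}$, and only finitely many eigenvalues are real. As $E\to\infty$ in the spectrum,
\begin{equation}\label{drift}
|\arg E|=\pi-h_*\alpha-\big(1+o(1)\big)\,\frac{m}{2\pi c_m}\,\frac{\ln|E|}{|E|^{\rho}}.
\end{equation}
If moreover $h_*>1$, the real eigenvalues are positive and their number has the parity of $\lfloor h_*\rfloor$.
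\end{itemize}
\end{theorem}

The table shows what this gives for the families found in the literature.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|l|c|l|}
\hline
\text{Parameters} & h_* & \text{The spectrum is real}\\
\hline
K\in\mathbb{Z}_{\geq1},\ \ \varepsilon\geq0 & K+1 & \text{always}\\
\hline
K\in\mathbb{Z}_{\geq2},\ \ -K<\varepsilon<0 & K+1+\varepsilon & \text{iff }\varepsilon\in\mathbb{Z}\\
\hline
K\in\mathbb{R},\ \ |\varepsilon|<2 & (m+2-|\varepsilon|)/2 & \text{iff }\varepsilon=0\text{ or }m-|\varepsilon|\in2\mathbb{Z}\\
\hline
K\in\mathbb{Z},\ \ K>m+1 & |K+1-j(m+2)|\text{ for some }j\geq1 & \text{only if }m\in\mathbb{Q}\\
\hline
\end{array}
\]
The third line describes the non-analytic potentials on the real line, which are also discussed in \cite{BBM}. In the fourth line the contour winds around the origin, as in Znojil's ``quantum toboggans'' \cite{Zn}. The only part of the range of \cite{BBM} excluded by $m>2$ is $K=1$, $-1<\varepsilon\leq0$. It consists of the harmonic oscillator and of a case treated in \cite{EG}. We do not study the monotonicity of the eigenvalues in $\varepsilon$, also observed in \cite{BBM}.

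\subsection{Outline and main results: inhomogeneous potentials}

For $K=1$, the theorem of \cite{DDT1} allows two additional terms in the potential. In Section~\ref{S5} we treat each of them for higher $K$.

\begin{theorem}\label{T3}
Let $K\geq2$ be an integer and $\varepsilon>0$. All eigenvalues of the following operators are positive and simple:
\begin{itemize}
\item[$(a)$] $H+g\,x^{K-1}(\ii x)^{\varepsilon/2}$, for $K$ odd and $g>-\frac m2$;
\item[$(b)$] $H+(\nu^2-\frac14)\,x^{-2}$, for $0<\nu<\frac{m+2}{2K+2}$, where solutions are continued from $\mathcal{C}_-$ to $\mathcal{C}_+$ below the origin.
\end{itemize}
At $g=-\frac m2$, and at $\nu=\frac{m+2}{2K+2}$, zero is an eigenvalue.
\end{theorem}

\subsection{Relation with earlier work}

The main previous steps on this problem are the following.
\begin{itemize}
\item[$\bullet$] The functional relations between spectral determinants go back to Sibuya \cite{Sib} and Voros \cite{Vo}. In the ODE/IM correspondence \cite{DDT2}, our Lemma~\ref{Lmin} is the quantum Wronskian relation, and the determinants of integer height are the fused transfer matrices of \cite{BLZ}.
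\item[$\bullet$] Dorey, Dunning and Tateo \cite{DDT1} proved positivity for $K=1$, by comparing the moduli of two rotated canonical products.
\item[$\bullet$] Shin \cite{Sh} refined this comparison and proved positivity for all $K$ when $m$ is an integer.
\item[$\bullet$] Eremenko \cite{Er} adapted Shin's argument to $K=2$ and real $\varepsilon\geq0$. This is the closest result to Theorem~\ref{T1}. Our induction step in \S~\ref{unbroken} is a form of the argument of Shin and Eremenko, written as a factorization which holds at every height.
\item[$\bullet$] For negative non-integer $\varepsilon$, the non-reality of almost all eigenvalues and the computation of their limiting arguments are due to Eremenko and Gabrielov \cite{EG}. For $K=1$, the role of the branch point at the origin had been explained heuristically in \cite{DMT}.
\item[$\bullet$] The alternation of $\PT$-norms was observed numerically for $K=1$, see \cite{BBJ}. The idea of reading the norm from the derivative of the determinant appears in \cite{Tr}.
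\end{itemize}
To our knowledge, positivity for $K\geq3$ and non-integer $\varepsilon>0$ is new, and so are the classification for arbitrary real $K$, the logarithmic term in \eqref{drift}, and Theorem~\ref{T3}. From \cite{BE} we take the language of sheet transitions and root systems; the theorems proved there concern finite groups.

\section{The eigenvalue problem}\label{S2}

We write $\omega^s=e^{\ii s\alpha}$ for real $s$, and $f^*(\lambda)=\overline{f(\bar\lambda)}$. An entire function is \emph{real} if $f^*=f$. Since $m>2$, we have $\alpha<\pi/2$ and $\rho<1$.

\subsection{The half-line}

We rely on two classical results. The first one is in \cite{Sib} for integer $m$; see \cite{DDT2} and \cite[\S~4]{Er} for real $m$, and \cite[Chapter VII]{Ti} for the number of zeros.

\begin{proposition}\label{Psib}
The equation $y''=(z^m+\lambda)y$ has a unique solution $y(z,\lambda)$, holomorphic on the Riemann surface of $\ln z$ and entire in $\lambda$, such that
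\begin{equation}\label{asy}
y\sim z^{-m/4}\exp\Big(-\frac{2z^{(m+2)/2}}{m+2}\Big),\qquad y'\sim-z^{m/2}\,y
\end{equation}
as $z\to\infty$ in closed subsectors of $|\arg z|<3\alpha/2$, locally uniformly in $\lambda$. The limits
\[
Q(\lambda)=y(0,\lambda),\qquad P(\lambda)=y'(0,\lambda)
\]
do not depend on the direction of approach. They are real entire functions of order $\rho$. Their zeros are the opposites of the Dirichlet, respectively Neumann, eigenvalues of $-\dd^2/\dd t^2+t^m$ on $\mathbb{R}_+$. In particular they are negative, and each function has $(c_m+o(1))r^{\rho}$ zeros in $[-r,0]$.
\end{proposition}

The second one is the theorem of Valiron and Titchmarsh, see \cite[Chapter 4]{Bo}.

\begin{proposition}\label{Pval}
Let $f$ be entire of order $<1$, with $f(0)=1$ and only negative zeros, and let $c>0$. Then $f$ has $(c+o(1))r^{\rho}$ zeros in $[-r,0]$ if and only if $\ln f(\lambda)\sim\pi c\,\lambda^{\rho}/\sin\pi\rho$ as $\lambda\to+\infty$. In that case, this equivalence holds uniformly in closed subsectors of $|\arg\lambda|<\pi$.
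\end{proposition}

Denoting $\dd/\dd\lambda$ by a dot, Green's formula gives
\begin{equation}\label{green}
\int_0^\infty y(t,\lambda)^2\,\dd t=P\dot Q-Q\dot P.
\end{equation}
The left-hand side is positive for real $\lambda$, so all zeros of $PQ$ are simple.

\subsection{Change of variable and spectral determinant}

\begin{definition}
For real $s$ and $h$, we put
\begin{equation}\label{defD}
Q_s(\lambda)=\omega^{s/4}Q(\omega^s\lambda),\qquad P_s(\lambda)=\omega^{-s/4}P(\omega^s\lambda),\qquad
\boxed{D_h=\frac{Q_{-h}P_h-P_{-h}Q_h}{2\ii}.}
\end{equation}
We call $D_h$ the \emph{spectral determinant of height $h$}.
\end{definition}

Since $Q_s^*=Q_{-s}$ and $P_s^*=P_{-s}$, it is a real entire function, of order at most $\rho$.

\begin{lemma}\label{Ldet}
The eigenvalues of $H$ are the zeros of $D_{K+1}$, and $D_{K+1}=\pm D_{h_*}$.
\end{lemma}

\begin{proof}
Let $h=K+1$, so that $h\alpha=\pi-2\theta$. On $\mathcal{C}_\pm$ we have $\dd/\dd x=\ii\omega^{\mp h/2}\,\dd/\dd t$, and the potential equals $e^{\pm2\ii\theta}t^m$. The equation becomes $\psi_{tt}=(t^m+\omega^{\pm h}E)\psi$. Its decaying solutions are the multiples of $y(t,\omega^{\pm h}E)$. Their Cauchy data $(\psi,\dd\psi/\dd x)$ at the origin are the multiples of the non-zero vector $(Q_{\pm h}(E),\ii P_{\pm h}(E))$. The two vectors are proportional if and only if $D_h(E)=0$.

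The definition gives $D_{-h}=-D_h$. It also gives $D_{h+m+2}=-D_h$, because $\omega^{(m+2)/2}=-1$. These two symmetries bring $K+1$ to $h_*$.
\end{proof}

We also read from \eqref{defD}:
\begin{equation}\label{special}
D_0=0,\qquad D_{(m+2)/2}(\lambda)=-P(-\lambda)Q(-\lambda),\qquad D_h(0)=-P(0)Q(0)\sin\frac{h\alpha}{2}.
\end{equation}

\subsection{Asymptotic analysis}

The normalized Weyl--Titchmarsh function is
\begin{equation}
\boxed{\phi(\lambda)=-\lambda^{-1/2}\,\frac{P(\lambda)}{Q(\lambda)}.}
\end{equation}
We view it as a meromorphic function on the Riemann surface of $\ln\lambda$, where multiplication by $\omega^s$ adds $s\alpha$ to the argument. It is holomorphic for $|\arg\lambda|<\pi$, real for $\arg\lambda=0$, and $\phi(e^{2\ii\pi}\lambda)=-\phi(\lambda)$. We also set $A=Q_2/Q_{-2}$. The next two estimates are proved in Appendix~\ref{App}.

\begin{lemma}\label{Lweyl}
Let $\gamma=\int_0^\infty t^me^{-2t}\dd t>0$. As $\lambda\to\infty$ in a closed subsector of $|\arg\lambda|<\pi$,
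\[
\phi(\lambda)=1+\gamma\,\lambda^{-(m+2)/2}+O\big(|\lambda|^{-m-2}\big).
\]
\end{lemma}

\begin{lemma}\label{LA}
As $r\to\infty$, uniformly for $|\eta|\leq\alpha$,
\[
\ln\big|A(re^{\ii(\pi-\eta)})\big|=-\big(1+o(1)\big)\,2\pi c_m\,r^{\rho}\sin\rho\eta.
\]
\end{lemma}

\section{Sheet transitions and root system}\label{S3}

\subsection{The problem}

Let $\phi_\infty(\lambda)=1+\gamma\lambda^{-(m+2)/2}$ for $|\arg\lambda|<\pi$, extended by $\phi_\infty(e^{2\ii\pi}\lambda)=-\phi_\infty(\lambda)$. This approximation of $\phi$ has a cut along the ray $\Gamma=\{\arg\lambda=\pi\}$, where $\phi$ has poles. Because $\lambda^{-(m+2)/2}$ is invariant under $\lambda\mapsto\omega^2\lambda$, it satisfies
\begin{equation}\label{RHP}
\forall\lambda\in\Gamma,\qquad \phi_\infty(\lambda e^{\ii0})+\phi_\infty(\lambda e^{-\ii0})-\phi_\infty(\omega^2\lambda)-\phi_\infty(\omega^{-2}\lambda)=0.
\end{equation}
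This is a non-local Riemann--Hilbert problem of the form studied in \cite[Section 3]{BE}. We now consider combinations of rotated copies of $\phi$, and we prove exact identities for them.

\subsection{Action of the group algebra}

Let $(e_s)_{s\in\mathbb{R}}$ be the basis of the group algebra of the rotations $\lambda\mapsto\omega^s\lambda$ of the Riemann surface. We declare it orthonormal for a scalar product $(\cdot|\cdot)$. A finite sum $v=\sum v(s)e_s$ acts by
\[
(v\cdot\phi)(\lambda)=\sum_s v(s)\,\phi(\omega^s\lambda).
\]
We have $e_s\cdot\phi=-\lambda^{-1/2}P_s/Q_s$, and $Q_sP_t-P_sQ_t=2\ii D_{(t-s)/2}(\omega^{(s+t)/2}\lambda)$ by \eqref{defD}. Therefore
\begin{equation}\label{action}
\boxed{\big((e_s-e_t)\cdot\phi\big)(\lambda)=\frac{2\ii\,D_{(t-s)/2}(\omega^{(s+t)/2}\lambda)}{\lambda^{1/2}\,Q_s(\lambda)\,Q_t(\lambda)}.}
\end{equation}
In particular, $D_h$ is the numerator of $v_h\cdot\phi$, where $v_h=e_{-h}-e_h$.

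\subsection{The minimal orbit}

The sheet transitions which \cite{BE} associates with \eqref{RHP} are the involutions
\[
\hat T_s(v)=v-v(s)\,(2e_s-e_{s-2}-e_{s+2}).
\]
Put $b_s=e_{s-1}-e_{s+1}$. Then $\hat T_s$ exchanges $b_{s-1}$ and $b_{s+1}$ and fixes the other $b$'s. So the $b_s$, with $s$ in a given class modulo $2$, form one orbit. It is the analogue of the minimal orbits found in \cite[Section 6]{BE} for the same equation and a rotation of finite order. On this orbit, the numerator in \eqref{action} is trivial.

\begin{lemma}\label{Lmin}
We have $D_1=1$. Equivalently, $b_s\cdot\phi=2\ii\lambda^{-1/2}/(Q_{s-1}Q_{s+1})$ for all $s$.
\end{lemma}

\begin{proof}
The function
\begin{equation}\label{ys}
y_s(z,\lambda)=\omega^{s/4}y(\omega^{-s/2}z,\omega^s\lambda)
\end{equation}
solves $y_s''=(e^{-\ii\pi s}z^m+\lambda)y_s$, with Cauchy data $(Q_s,P_s)$ at $0$. Thus $y_{-1}$ and $y_1$ solve the same equation, and their Wronskian $W[y_{-1},y_1]=y_{-1}y_1'-y_{-1}'y_1$ equals $2\ii D_1$. As $z\to+\infty$, \eqref{asy} gives $y_{-1}y_1\sim z^{-m/2}$ and $y_{\pm1}'/y_{\pm1}\sim\pm\ii z^{m/2}$. So the Wronskian is $2\ii$.
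\end{proof}

Taking the ratio for two neighbors in the orbit, we find $b_{-1}\cdot\phi=A\,(b_1\cdot\phi)$, that is
\begin{equation}\label{glue}
\boxed{\phi(\omega^{-2}\lambda)-\phi(\lambda)=A(\lambda)\big(\phi(\lambda)-\phi(\omega^2\lambda)\big).}
\end{equation}
This is the exact form of the transition across $\Gamma$. Indeed, by Lemma~\ref{LA}, $A$ is exponentially small on one side of $\Gamma$ and exponentially large on the other.

\subsection{Construction of the root system}

The scalar product $(b_s|b_t)$ equals $2$ if $t=s$, $-1$ if $t=s\pm2$, and $0$ otherwise. These are the coefficients of \eqref{RHP}, so the $b_s$ can serve as simple roots for the root system of this problem. The reflection $\sigma_s(v)=v-(v|b_s)b_s$ exchanges $e_{s-1}$ and $e_{s+1}$. The images of the simple roots under the group generated by the $\sigma_s$ form the set
\[
\mathfrak{R}=\{e_s-e_t,\ \ t-s\in2\mathbb{Z}\setminus\{0\}\}.
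\]
It is an orthogonal union of root systems of type $A_\infty$. The vector $v_h$ is a root if and only if $h$ is a non-zero integer, and then $h$ is its height.

For $h\neq0,1$, the reflection $\sigma_{h-1}$ sends $v_h$ to $v_h-b_{h-1}=e_{-h}-e_{h-2}$, which is a rotated copy of $v_{h-1}$. On determinants, this descent takes the following form.

\begin{proposition}\label{Pdesc}
For all real $h$,
\begin{equation}\label{desc}
Q_{h-2}(\lambda)D_h(\lambda)=Q_h(\lambda)D_{h-1}(\omega^{-1}\lambda)+Q_{-h}(\lambda).
\end{equation}
If we set $F_h(\lambda)=Q_h(\lambda)^2D_{h-1}(\omega^{-1}\lambda)$ and $G_h=Q_hQ_{h-2}$, then
\begin{equation}\label{factor}
\boxed{F_h-F_h^*=D_h\cdot(G_h-G_h^*).}
\end{equation}
\end{proposition}

\begin{proof}
Apply \eqref{action} to the three terms of $v_h=(e_{-h}-e_{h-2})+b_{h-1}$, and use Lemma~\ref{Lmin}:
\[
\frac{D_h(\lambda)}{Q_{-h}Q_h}=\frac{D_{h-1}(\omega^{-1}\lambda)}{Q_{-h}Q_{h-2}}+\frac{1}{Q_{h-2}Q_h}.
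\]
This is \eqref{desc}. Multiplying \eqref{desc} by $Q_h$ gives $G_hD_h=F_h+Q_hQ_{-h}$. Both $D_h$ and $Q_hQ_{-h}$ are real, so subtracting the conjugate identity gives \eqref{factor}.
\end{proof}

\section{The spectrum: case study}\label{S4}

By Lemma~\ref{Ldet}, it suffices to study $D_h$ for $0\leq h\leq\frac{m+2}{2}$. Theorem~\ref{T2}$(i)$ follows from $D_0=0$ and $D_1=1$. In this section we write
\[
\vartheta=\pi-h\alpha\in[0,\pi].
\]
The zeros of $Q_h$ lie on the ray of argument $\vartheta$.

\subsection{General results}

\begin{lemma}\label{Lneg}
If $1\leq h\leq\frac{m+2}{2}$, then $D_h>0$ on $(-\infty,0]$.
\end{lemma}

\begin{proof}
Let $\lambda=re^{\ii\pi}$ with $r>0$. Then $\phi(\omega^{-h}\lambda)=\phi(re^{\ii\vartheta})$ and $\phi(\omega^h\lambda)=-\phi(re^{-\ii\vartheta})$. Hence \eqref{action} gives
\begin{equation}\label{negaxis}
D_h(-r)=r^{1/2}\,|Q(re^{\ii\vartheta})|^2\ \mathrm{Re}\,\phi(re^{\ii\vartheta}).
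\end{equation}
Consider the harmonic function $\mathrm{Re}\,\phi$ in the sector $|\arg\lambda|\leq\pi-\alpha$. It is positive on the two boundary rays, by \eqref{negaxis} with $h=1$. It tends to $1$ at infinity, by Lemma~\ref{Lweyl}. Next, $D_1(0)=1$ and \eqref{special} give $-P(0)Q(0)>0$. So $\phi$ is equivalent to a positive multiple of $\lambda^{-1/2}$ at the vertex, and $\mathrm{Re}\,\phi$ is positive near it. By the minimum principle, $\mathrm{Re}\,\phi>0$ in the whole sector. Since $0\leq\vartheta\leq\pi-\alpha$, \eqref{negaxis} shows that $D_h(-r)>0$. Finally $D_h(0)>0$ by \eqref{special}.
\end{proof}

We also recall the elementary half of the Hermite--Biehler theorem.

\begin{lemma}\label{LHB}
Let $F$ be a non-constant entire function of order $<1$, whose zeros lie in the open upper half-plane. Then all zeros of $F-F^*$ are real and simple.
\end{lemma}

\begin{proof}
We have $F(\lambda)=F(0)\prod_j(1-\lambda/z_j)$, with at least one factor. If $\mathrm{Im}\,\lambda>0$, then $|\lambda-z_j|<|\lambda-\bar z_j|$, so $|F(\lambda)|<|F^*(\lambda)|$. The inequality is reversed if $\mathrm{Im}\,\lambda<0$. On the real axis, $F=|F|e^{\ii\Theta}$ with $\Theta'=\sum_j\mathrm{Im}\,z_j/|\lambda-z_j|^2>0$. Hence $F-F^*=2\ii|F|\sin\Theta$ has simple zeros.
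\end{proof}

\subsection{Roots: the unbroken phase}\label{unbroken}

\noindent\textbf{Proof of Theorem~\ref{T2}$(ii)$.} If $h=\frac{m+2}{2}$, the zeros of $D_h$ are positive and simple by \eqref{special}, Proposition~\ref{Psib} and \eqref{green}. We prove the same for integers $1\leq h<\frac{m+2}{2}$, by induction on the height.

The function $D_1$ has no zeros. Let $2\leq h<\frac{m+2}{2}$, and suppose that $D_{h-1}$ has only positive zeros. Then the zeros of $F_h$ are non-zero and have argument $\vartheta$ or $\alpha$. Both numbers belong to $(0,\pi)$. Moreover $F_h$ has order $<1$, and it has zeros because $Q$ does. By Lemma~\ref{LHB}, the zeros of $F_h-F_h^*$ are real and simple. By \eqref{factor}, so are the zeros of $D_h$. They are positive by Lemma~\ref{Lneg}, which completes the induction.

It remains to count them. We have $\rho\vartheta=\frac\pi2-\frac{\pi(h-1)}{m}$. From \eqref{negaxis}, Lemma~\ref{Lweyl} and Proposition~\ref{Pval} applied to $Q/Q(0)$, we get
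\[
\ln D_h(-r)\sim\frac{2\pi c_m}{\sin\pi\rho}\,\sin\Big(\frac{\pi(h-1)}{m}\Big)\,r^{\rho}.
\]
Proposition~\ref{Pval} applied to $D_h(-\lambda)/D_h(0)$ gives the asymptotics of $N(r)$. \hfill$\Box$

\medskip

\noindent\textbf{Proof of Theorem~\ref{T1}.} The condition $\varepsilon\geq0$ means $K+1\leq\frac{m+2}{2}$. So $h_*=K+1$ is an integer $\geq2$, and Theorem~\ref{T2}$(ii)$ applies. We check in \S~\ref{Anorm} that the $\PT$-norm of $\psi_n$ is a positive multiple of $-\dot D_{K+1}(E_n)$. Since $D_{K+1}(0)>0$ and the zeros are simple, this number has sign $(-1)^n$. \hfill$\Box$

\begin{remark}
The zeros of $Q_{K+1}$ have argument $\pi\varepsilon/(m+2)$. The phase transition at $\varepsilon=0$ is the moment when they leave the upper half-plane, so that Lemma~\ref{LHB} stops applying to $F_{K+1}$. The symmetry $h\mapsto m+2-h$ brings them back, but it sends a root to a root only if $m$ is an integer. This explains why the spectrum becomes real again at negative integer values of $\varepsilon$.
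\end{remark}

\subsection{Non-roots: the broken phase}

\noindent\textbf{Proof of Theorem~\ref{T2}$(iii)$.} Now $h\notin\mathbb{Z}$ and $0<\vartheta<\pi$. Since $D_h$ is real, we only consider $0\leq\arg\lambda\leq\pi$. We fix $0<\delta<\min(\alpha,h\alpha,\vartheta)$ and let $\lambda\to\infty$ in three sectors.

\medskip

\noindent\textbf{Before the cut.} If $0\leq\arg\lambda\leq\vartheta-\delta$, Lemma~\ref{Lweyl} applies at both points $\omega^{\pm h}\lambda$, and
\begin{equation}\label{before}
(v_h\cdot\phi)(\lambda)=2\ii\gamma\,\big(\sin\pi h+o(1)\big)\,\lambda^{-(m+2)/2}.
\end{equation}
The leading coefficient is non-zero precisely because $v_h$ is not a root.

\medskip

\noindent\textbf{After the cut.} If $\vartheta+\delta\leq\arg\lambda\leq\pi$, the argument of $\omega^h\lambda$ belongs to $[\pi+\delta,2\pi]$, so $\phi(\omega^h\lambda)\to-1$. The argument of $\omega^{-h}\lambda$ stays in a compact subset of $(-\pi,\pi)$, so $\phi(\omega^{-h}\lambda)\to1$. Hence $v_h\cdot\phi\to2$.

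By \eqref{action}, $D_h$ has finitely many zeros in these two sectors, and there
\begin{equation}\label{logD}
\ln|D_h|=\ln|Q_hQ_{-h}|+O(\ln|\lambda|).
\end{equation}
In particular, it has finitely many real zeros. If $h>1$, then $D_h>0$ on $(-\infty,0]$ by Lemma~\ref{Lneg}, while \eqref{action} and \eqref{before} show that $D_h$ has the sign of $\sin\pi h$ near $+\infty$. So the real zeros are positive, and their number has the parity of $\lfloor h\rfloor$.

\medskip

\noindent\textbf{Across the cut.} Let $\lambda=re^{\ii(\vartheta-\eta)}$ be a zero of $D_h$ with $|\eta|\leq\delta$, and put $\mu=\omega^h\lambda=re^{\ii(\pi-\eta)}$. The arguments of $\omega^{-2h}\mu$ and $\omega^{-2}\mu$ stay in a compact subset of $(-\pi,\pi)$, and that of $\omega^2\mu$ in a compact subset of $(\pi,3\pi)$. We have $Q(\mu)\neq0$: otherwise, since $Q_{-h}(\lambda)\neq0$, \eqref{defD} would give $P(\mu)=0$ as well. Therefore $\phi(\mu)=\phi(\omega^{-2h}\mu)$. Inserting this in the transition formula \eqref{glue} eliminates the only value of $\phi$ to which Lemma~\ref{Lweyl} does not apply:
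\[
A(\mu)=\frac{\phi(\omega^{-2}\mu)-\phi(\omega^{-2h}\mu)}{\phi(\omega^{-2h}\mu)-\phi(\omega^2\mu)}=\frac{\gamma}{2}\,\big(1-e^{2\ii\pi h}+o(1)\big)\,\mu^{-(m+2)/2}.
\]
Thus $\ln|A(\mu)|=-\frac{m+2}{2}\ln r+O(1)$. Comparison with Lemma~\ref{LA} yields
\[
\sin\rho\eta\sim\frac{m+2}{4\pi c_m}\,\frac{\ln r}{r^{\rho}}.
\]
Since $|\rho\eta|<\pi/2$ and $\rho=\frac{m+2}{2m}$, this is \eqref{drift}.

\medskip

\noindent\textbf{Number of zeros.} The product formula gives $|Q(\lambda)|\leq|Q(|\lambda|)|$, and likewise for $P$. By Proposition~\ref{Pval}, the two families of subharmonic functions
\[
z\mapsto r^{-\rho}\ln|D_h(rz)|,\qquad z\mapsto r^{-\rho}\ln|Q_h(rz)Q_{-h}(rz)|\qquad(r\geq1)
\]
are therefore bounded above on compact sets. By the same proposition and \eqref{logD}, in which $\delta$ is arbitrarily small, they have the same limit as $r\to\infty$, locally uniformly outside the rays $e^{\pm\ii\vartheta}[0,\infty)$. By compactness of subharmonic functions \cite[Theorem 4.1.9]{Ho}, both converge in $L^1_{\rm loc}$. So their Riesz measures have the same weak limit. This limit is homogeneous of degree $\rho$, hence gives no mass to the unit circle. As $Q_hQ_{-h}$ has $(2c_m+o(1))r^{\rho}$ zeros of modulus at most $r$, so does $D_h$. \hfill$\Box$

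\section{Generalization to inhomogeneous potentials}\label{S5}

\subsection{The model}

For $g\in\mathbb{R}$ and $\nu>0$, we replace the equation of Proposition~\ref{Psib} by
\begin{equation}\label{inh}
y''=(V(z)+\lambda)\,y,\qquad V(z)=z^m+g\,z^{m/2-1}+(\nu^2-\tfrac14)\,z^{-2}.
\end{equation}
We need the following results of Dorey, Dunning and Tateo \cite{DDT1,DDT2}, whose parameters $(M,\alpha,l)$ are our $(\frac m2,-g,\nu-\frac12)$.

\begin{proposition}\label{Pddt}
Equation \eqref{inh} has a solution $y(z,\lambda)$, entire in $\lambda$ and real for $z>0$ and real $\lambda$, which satisfies \eqref{asy} with $z^{-m/4}$ replaced by $z^{-m/4-g/2}$. The function $Q(\lambda)=\lim_{z\to0}z^{\nu-1/2}y(z,\lambda)$ is entire of order $<1$, and so is $P(\lambda)=y'(0,\lambda)$ if $\nu=\frac12$. The zeros of $Q$ are the opposites of the eigenvalues of $-\dd^2/\dd t^2+V$ on $\mathbb{R}_+$, with the condition $O(t^{\nu+1/2})$ at the origin. If $g>2\nu-1-\frac m2$, the eigenvalues of
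\[
-\frac{\dd^2}{\dd x^2}-(\ii x)^m+g(\ii x)^{m/2-1}+(\nu^2-\tfrac14)\,x^{-2},
\]
with decay in the directions $\arg x=-\frac\pi2\pm\alpha$, are positive.
\end{proposition}

The last statement will be the starting point of the induction, at height $2$. Since $\varepsilon>0$ in Theorem~\ref{T3}, all heights $h\leq K+1$ satisfy $h\alpha<\pi$.

\subsection{Roots of even height}

\noindent\textbf{Proof of Theorem~\ref{T3}$(a)$.} We take $\nu=\frac12$, and define $D_h$ and $\phi$ from the new $P$ and $Q$. Since $K$ is odd, the potential equals $e^{\pm2\ii\theta}V(t)$ on $\mathcal{C}_\pm$. So the eigenvalues are the zeros of $D_{K+1}$, as in Lemma~\ref{Ldet}. The formulas \eqref{special} and \eqref{action} are unchanged. For smooth, rapidly decreasing $u$, integration by parts gives
\[
\int_0^\infty\big(|u'|^2+V|u|^2\big)\dd t=\int_0^\infty\Big(|u'+t^{m/2}u|^2+\big(g+\tfrac m2\big)t^{m/2-1}|u|^2\Big)\dd t.
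\]
For $g>-\frac m2$ this form is positive. Hence the zeros of $Q$ are negative, and $u=y(\cdot,0)$ shows that $-P(0)Q(0)>0$. Thus $D_2(0)>0$. The zeros of $D_2$ are positive by Proposition~\ref{Pddt}, so $D_2>0$ on $(-\infty,0]$.

The proof of Lemma~\ref{Lweyl}, with $V$ in place of $t^m$, shows that $\phi\to1$ in closed subsectors of $|\arg\lambda|<\pi$. We can therefore repeat the proof of Lemma~\ref{Lneg} in the sector $|\arg\lambda|\leq\pi-2\alpha$, with $D_2$ in place of $D_1$. It gives $D_h>0$ on $(-\infty,0]$ for $2\leq h\leq K+1$.

We now descend in the sub-root system of roots of even height. The decomposition $v_h=(e_{-h}-e_{h-4})+(e_{h-4}-e_h)$ and \eqref{action} give
\[
Q_{h-4}\,D_h(\lambda)=Q_h\,D_{h-2}(\omega^{-2}\lambda)+Q_{-h}\,D_2(\omega^{h-2}\lambda).
\]
After multiplication by $Q_h\,D_2(\omega^{2-h}\lambda)$, the last term becomes a real entire function. As in Proposition~\ref{Pdesc}, it follows that $D_h$ divides $F-F^*$, where
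\[
F(\lambda)=Q_h(\lambda)^2\,D_{h-2}(\omega^{-2}\lambda)\,D_2(\omega^{2-h}\lambda).
\]
Let $4\leq h\leq K+1$ be even, and suppose that the zeros of $D_{h-2}$ are positive. The zeros of $F$ then have argument $\pi-h\alpha$, $2\alpha$ or $(h-2)\alpha$, all in $(0,\pi)$. By Lemma~\ref{LHB} the zeros of $D_h$ are real and simple, and we have seen that they cannot be $\leq0$. This proves the claim by induction.

If $g=-\frac m2$, then $y(z,0)=\exp\big(-\frac{2}{m+2}z^{(m+2)/2}\big)$. So $P(0)=0$, and $D_{K+1}(0)=0$. \hfill$\Box$

\subsection{The centrifugal term}

\noindent\textbf{Proof of Theorem~\ref{T3}$(b)$.} We take $g=0$. The zeros of $Q$ are negative by Hardy's inequality. We define $y_s$ by \eqref{ys}, and for integer $h$ we set
\[
D_h=\frac{W[y_{-h},y_h]}{2\ii},\qquad Q_s(\lambda)=\lim_{z\to0}z^{\nu-1/2}y_s(z,\lambda)=\omega^{s\nu/2}Q(\omega^s\lambda).
\]
In the variable $z=\ii x$, the functions $y_{\pm(K+1)}(z,E)$ are the solutions of the eigenvalue equation which decay on $\mathcal{C}_\pm$. So the eigenvalues are the zeros of $D_{K+1}$. Conjugation exchanges $y_s$ and $y_{-s}$, hence $D_h$ is real and $Q_s^*=Q_{-s}$. The computation of Lemma~\ref{Lmin} gives $D_1=1$. By \eqref{ys}, $W[y_s,y_t]=2\ii D_{(t-s)/2}(\omega^{(s+t)/2}\lambda)$ whenever $t-s\in2\mathbb{Z}$.

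Three solutions of the same equation satisfy
\[
W[y_{-h},y_h]\,y_{h-2}=W[y_{-h},y_{h-2}]\,y_h+W[y_{h-2},y_h]\,y_{-h}.
\]
Multiplying by $z^{\nu-1/2}$ and letting $z\to0$, we recover \eqref{desc}, and with it \eqref{factor}. By induction, \eqref{desc} also shows that $D_h$ has order $<1$ and that
\begin{equation}\label{D0nu}
D_h(0)=\frac{\sin h\nu\alpha}{\sin\nu\alpha}.
\end{equation}

Our hypothesis reads $(K+1)\nu\alpha<\pi$. In particular $\nu<\frac{m+2}{4}$, so the zeros of $D_2$ are positive by Proposition~\ref{Pddt}. Let $3\leq h\leq K+1$, and suppose that the zeros $E_j$ of $D_{h-1}$ are positive. As in \S~\ref{unbroken}, the zeros of $D_h$ are real and simple. To determine their sign, we argue as in \cite{Er}. At a zero $\lambda\leq0$ we would have $|Q_h(\lambda)|=|Q_{-h}(\lambda)|\neq0$, hence $|D_{h-1}(\omega^{-1}\lambda)|=1$ by \eqref{desc}. But $\cos\alpha>0$ and $\nu\alpha<(h-1)\nu\alpha<\pi-\nu\alpha$, so
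\[
|D_{h-1}(\omega^{-1}\lambda)|=D_{h-1}(0)\prod_j\Big|1+\frac{\omega^{-1}|\lambda|}{E_j}\Big|\geq D_{h-1}(0)>1.
\]
This contradiction completes the induction. If $(K+1)\nu\alpha=\pi$, then \eqref{D0nu} gives $D_{K+1}(0)=0$. \hfill$\Box$

\appendix

\section{Proofs of the auxiliary formulas}\label{App}

\subsection{Proof of Lemma~\ref{Lweyl}}

Put $\kappa=\lambda^{1/2}$. In the sector considered, $\mathrm{Re}\,\kappa\geq c|\kappa|$ and $\mathrm{dist}(\lambda,\mathbb{R}_-)\geq c|\lambda|$ for some $c>0$. Let $u(t)=y(t,\lambda)/Q(\lambda)$ and $w=u-e^{-\kappa t}$. Then $w\in L^2(\mathbb{R}_+)$, $w(0)=0$, and
\[
-w''+(t^m+\lambda)w=-t^me^{-\kappa t}.
\]
The Dirichlet operator is self-adjoint and non-negative, so $\|w\|\leq\|t^me^{-\kappa t}\|/(c|\lambda|)$. Two integrations by parts give
\[
-u'(0)-\kappa=\int_0^\infty e^{-\kappa t}(u''-\kappa^2u)\,\dd t=\int_0^\infty t^me^{-2\kappa t}\,\dd t+\int_0^\infty t^me^{-\kappa t}w\,\dd t.
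\]
The first integral equals $\gamma\kappa^{-m-1}$. The second is bounded by $\|t^me^{-\kappa t}\|^2/(c|\lambda|)=O(|\kappa|^{-2m-3})$. Since $\phi=-u'(0)/\kappa$, the lemma follows. \hfill$\Box$

\subsection{Proof of Lemma~\ref{LA}}

Let $C=\pi c_m/\sin\pi\rho$. Proposition~\ref{Pval} and Cauchy's formula give $\lambda\dot Q/Q=C\rho\lambda^{\rho}+o(|\lambda|^{\rho})$ in closed subsectors of $|\arg\lambda|<\pi$. So $\ell(\tau)=\ln|Q(re^{\ii\tau})|$ satisfies $\ell'(\tau)=-C\rho r^{\rho}(\sin\rho\tau+o(1))$, uniformly on $[\pi-3\alpha,\pi-\alpha]$. Since $Q$ is real,
\begin{align*}
\ln\big|A(re^{\ii(\pi-\eta)})\big|&=\ell(\pi-2\alpha+\eta)-\ell(\pi-2\alpha-\eta)\\
&=-2Cr^{\rho}\sin\big(\rho(\pi-2\alpha)\big)\sin\rho\eta+o(r^{\rho})\,|\eta|.
\end{align*}
We conclude with $\rho(\pi-2\alpha)=\pi-\pi\rho$ and $|\rho\eta|\leq\pi/m<\pi/2$. \hfill$\Box$

\subsection{The $\PT$-norm}\label{Anorm}

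Let $h=K+1$, let $E$ be a real eigenvalue, and put $\lambda_\pm=\omega^{\pm h}E=-e^{\mp2\ii\theta}E$. A superscript $\pm$ denotes evaluation at $\lambda_\pm$. With this notation, \eqref{defD} reads
\begin{equation}\label{Dtheta}
-2D_h(E)=e^{\ii\theta}P^+Q^-+e^{-\ii\theta}P^-Q^+.
\end{equation}
We normalize the eigenfunction by $\psi=y^+$ on $\mathcal{C}_+$; another choice multiplies its $\PT$-norm by a positive number. Then $\psi=\chi y^-$ on $\mathcal{C}_-$ for some constant $\chi$, and the matching conditions are
\[
Q^+=\chi Q^-,\qquad e^{\ii\theta}P^+=-\chi e^{-\ii\theta}P^-.
\]
Since $y^-=\overline{y^+}$, we have $|\chi|=1$. We differentiate \eqref{Dtheta} with respect to $E$, and use these conditions and \eqref{green}:
\begin{align*}
-2\dot D_h(E)&=\bar\chi e^{-\ii\theta}(P\dot Q-Q\dot P)^++\chi e^{\ii\theta}(P\dot Q-Q\dot P)^-\\
&=\bar\chi e^{-\ii\theta}\int_0^\infty(y^+)^2\,\dd t+\chi e^{\ii\theta}\int_0^\infty(y^-)^2\,\dd t=\int_{\mathcal{C}}\psi(x)\overline{\psi(-\bar x)}\,\dd x.
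\end{align*}
This is the formula used in the proof of Theorem~\ref{T1}. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{BLZ} V.~Bazhanov, S.~Lukyanov and A.~Zamolodchikov, \emph{Integrable structure of conformal field theory II. Q-operator and DDV equation}, Commun. Math. Phys. 190 (1997), 247--278.

\bibitem{BB} C.~M.~Bender and S.~Boettcher, \emph{Real spectra in non-Hermitian Hamiltonians having $\PT$ symmetry}, Phys. Rev. Lett. 80 (1998), 5243--5246.

\bibitem{BBM} C.~M.~Bender, S.~Boettcher and P.~N.~Meisinger, \emph{$\PT$-symmetric quantum mechanics}, J. Math. Phys. 40 (1999), 2201--2229. arXiv:quant-ph/9809072.

\bibitem{BBJ} C.~M.~Bender, D.~C.~Brody and H.~F.~Jones, \emph{Complex extension of quantum mechanics}, Phys. Rev. Lett. 89 (2002), 270401.

\bibitem{Bo} R.~P.~Boas, \emph{Entire functions}, Academic Press, 1954.

\bibitem{BE} G.~Borot and B.~Eynard, with a section by A.~Weisse, \emph{Root systems, spectral curves, and analysis of a Chern-Simons matrix model for Seifert fibered spaces}, arXiv:1407.4500.

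\bibitem{DDT1} P.~Dorey, C.~Dunning and R.~Tateo, \emph{Spectral equivalences, Bethe ansatz equations, and reality properties in $\PT$-symmetric quantum mechanics}, J. Phys. A 34 (2001), 5679--5704.

\bibitem{DDT2} P.~Dorey, C.~Dunning and R.~Tateo, \emph{The ODE/IM correspondence}, J. Phys. A 40 (2007), R205--R283.

\bibitem{DMT} P.~Dorey, A.~Millican-Slater and R.~Tateo, \emph{Beyond the WKB approximation in $\PT$-symmetric quantum mechanics}, J. Phys. A 38 (2005), 1305--1331.

\bibitem{Er} A.~Eremenko, \emph{Entire functions, PT-symmetry and Voros's quantization scheme}, arXiv:1510.02504, version of September 2020.

\bibitem{EG} A.~Eremenko and A.~Gabrielov, \emph{PT-symmetric eigenvalues for homogeneous potentials}, J. Math. Phys. 59 (2018), 053503. arXiv:1711.06910.

\bibitem{Ho} L.~H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, 1983.

\bibitem{Sh} K.~C.~Shin, \emph{The potential $(iz)^m$ generates real eigenvalues only, under symmetric rapid decay boundary conditions}, J. Math. Phys. 46 (2005), 082110.

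\bibitem{Sib} Y.~Sibuya, \emph{Global theory of a second order linear ordinary differential equation with a polynomial coefficient}, North-Holland, 1975.

\bibitem{Ti} E.~C.~Titchmarsh, \emph{Eigenfunction expansions associated with second-order differential equations, Part I}, second edition, Oxford, 1962.

\bibitem{Tr} D.~T.~Trinh, \emph{Remarks on the PT-pseudo-norm in PT-symmetric quantum mechanics}, J. Phys. A 38 (2005).

\bibitem{Vo} A.~Voros, \emph{The return of the quartic oscillator. The complex WKB method}, Ann. Inst. H. Poincar\'e A 39 (1983), 211--338.

\bibitem{Zn} M.~Znojil, \emph{$\PT$-symmetric quantum toboggans}, Phys. Lett. A 342 (2005), 36--47.

\end{thebibliography}

\end{document}
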